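\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathptmx}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\ZF}{\mathbb Z\mathrm F}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\pr}{\operatorname{pr}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Strict homotopy invariance without Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

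\begin{document}

\begin{abstract}
We give a short proof of strict homotopy invariance for framed presheaves
over imperfect fields. It uses neither Frobenius nor the perfect closure,
and it does not assume the theorem over perfect fields. The problem is
reduced to affine spaces, where Noether normalization and an explicit
framed homotopy settle it. The argument also works with integral
coefficients.
\end{abstract}

\maketitle

\section*{Introduction}

The theory of framed motives \cite{GPfm} rests on the framed analogue of
Voevodsky's strict homotopy invariance theorem \cite{Voe00}. There are
three approaches to this analogue:
\begin{itemize}
\item over infinite perfect fields, Garkusha and Panin \cite{GP} adapt
Voevodsky's proof (see \cite{DP} for characteristic $2$, and
\cite[\S5]{BE} for another account);
\item over imperfect fields, with the characteristic inverted, Garkusha
\cite{Gar} reduces to the perfect case by Frobenius transfers, following
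Suslin \cite{Sus};
\item over any field, with integral coefficients, Druzhinin \cite{Dru}
uses compactified homotopies over one-dimensional bases.
\end{itemize}
This paper gives a direct proof in which perfectness and the
characteristic play no part.

Throughout, $k$ is an infinite field and $\Sm/k$ is the category of smooth
separated $k$-schemes of finite type. Every imperfect field is infinite,
and we need this hypothesis only in order to quote \cite{GP}.

\subsection*{Strict homotopy invariance}
Our aim is the following result, which is \cite[Theorem A]{Gar}.

\begin{introtheorem}\label{thm:main}
Suppose that $k$ is imperfect of characteristic $p$. Given an
$\A^1$-invariant quasi-stable additive $\ZF_*(k)$-presheaf of abelian
groups $\mathcal F$, put
$\mathcal A=(\mathcal F\otimes\mathbb Z[1/p])_{\Nis}$. Then the projection
induces isomorphisms
\[
 H^n_{\Nis}(X,\mathcal A)\xrightarrow{\simeq}
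 H^n_{\Nis}(X\times\A^1,\mathcal A),\qquad X\in\Sm/k,\quad n\geq0 .
\]
\end{introtheorem}

As in \cite{Gar}, the case $n=0$ is taken from \cite{GP}. In a supplement
we show that our method proves that case as well. It then gives
Druzhinin's integral statement over infinite fields, using only the formal
properties of framed sheaves listed in (F1) below.

\begin{introtheorem}\label{thm:integral}
Over any infinite field, the sheaf $\mathcal F_{\Nis}$ is strictly
$\A^1$-invariant for every $\A^1$-invariant quasi-stable additive
$\ZF_*(k)$-presheaf of abelian groups $\mathcal F$.
\end{introtheorem}

The perfection theorems for framed motives in \cite{Gar} are not treated
here.

\subsection*{Affine spaces and monic polynomials}
We argue by induction on $n$. The failure of $\A^1$-invariance in degree
$n$ is measured by a Nisnevich sheaf. Any Nisnevich sheaf is zero if it
vanishes on affine spaces over function fields, so it is enough to kill a
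cohomology class on an affine space. We first choose a covering on which
the class vanishes, and only then a projection $\A^m\to\A^{m-1}$. By
Noether normalization, the covering can be made finite, with a section,
away from the zeros of a monic polynomial. Locally on $\A^{m-1}$ the class
is then a Mayer--Vietoris boundary. An explicit framed homotopy, applied in
degree $n-1$, shows that this boundary is zero.

Several of these ideas are old. The induction on $n$ is Voevodsky's
\cite{Voe00}. Passing to affine space through an \'etale neighbourhood is
the method of Lindel \cite{Lin} and of Colliot-Th\'el\`ene and Ojanguren
\cite{CTO}. Proposition~\ref{prop:exc} and Lemma~\ref{lem:inj} are variants
of the \'etale excision theorems of \cite{Voe00,GP,DP}, in a setting where
the homotopies can be written down directly. The closest earlier work is
\cite{Dru}, which treats the cohomology of a relative affine line in two
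parts, away from infinity and at infinity. Our Mayer--Vietoris step
corresponds to the first part. The compactified homotopies are needed for
the second. The point of the present proof is that the second part
disappears if one reduces to affine space and chooses the projection after
the covering.

\subsection*{Conventions}
We present an element of $\Fr_n(X,X')$ by a triple $(W,\varphi,g)$. Here
$W\to\A^n_X$ is \'etale, $g\colon W\to X'$ is a morphism, and $\varphi$ is
an $n$-tuple of functions on $W$ whose zero scheme is finite over $X$ and
embeds as a closed subscheme of $\A^n_X$. This subscheme is the support.
Deleting the rest of its preimage makes $W$ an \'etale neighbourhood in the
usual sense. Shrinking $W$ around the support does not change the
correspondence. In particular, if $g$ sends the support into an open
subscheme of $X'$, we obtain a correspondence to that subscheme.

In $\ZF_n(X,X')$ a disjoint decomposition of the support gives a sum. We
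write $c\simeq c'$ if $c-c'$ is the difference of the two ends of an
element of $\ZF_n(X\times\A^1,X')$. Quasi-stability means that
$\sigma_X=(\A^1_X,t,\pr)$ acts invertibly for every $X$. An
$\A^1$-invariant quasi-stable additive $\ZF_*(k)$-presheaf of abelian groups
will be called \emph{admissible}. To \emph{shrink} an irreducible scheme is
to replace it by a dense open subscheme. Cohomology is Nisnevich cohomology.

Apart from standard facts on \'etale morphisms and the Nisnevich topology,
we quote two results.
\begin{enumerate}
\item[(F1)] \cite[\S4]{Voe}, \cite[\S16]{GP}. If $\mathcal F$ is an
additive $\ZF_*(k)$-presheaf, then so is $\mathcal F_{\Nis}$, compatibly
with $\mathcal F\to\mathcal F_{\Nis}$. The cohomology of a Nisnevich
$\ZF_*(k)$-sheaf $\mathcal A$ is computed by an injective resolution in the
category of such sheaves. Hence $H^n(-,\mathcal A)$ is an additive
$\ZF_*(k)$-presheaf.
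\item[(F2)] \cite[Theorem 1.1, first assertion]{GP}. Let $\mathcal F$ be
admissible. If $\operatorname{char}k\neq2$, or if $\mathcal F$ is a
presheaf of $\mathbb Z[1/2]$-modules, then $\mathcal F_{\Nis}$ is
$\A^1$-invariant.
\end{enumerate}
Both constructions in (F1) preserve quasi-stability. Indeed, $\sigma$
commutes with morphisms of schemes, so $\sigma^*$ is a natural endomorphism
of the underlying presheaf on $\Sm/k$. Its action on $\mathcal F_{\Nis}$ and
on $H^n(-,\mathcal A)$ is therefore induced by functoriality from its action
on $\mathcal F$ and on $\mathcal A$.

\subsection*{Organization}
Section~\ref{sec:A} contains the whole proof of Theorem~\ref{thm:main}.
Section~\ref{sec:B} is the supplement. It reproves (F2) with integral
coefficients and deduces Theorem~\ref{thm:integral}.

\section{Proof of Theorem A}\label{sec:A}

\subsection{Reduction to affine spaces}

\begin{lemma}\label{lem:detect}
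Let $\mathcal N$ be a Nisnevich sheaf of abelian groups on $\Sm/k$. Suppose
that for every irreducible $S\in\Sm/k$ and every $m\geq0$, each element of
$\mathcal N(\A^m_S)$ becomes zero after shrinking $S$. Then $\mathcal N=0$.
\end{lemma}

\begin{proof}
Suppose that $\nu\in\mathcal N(X)$ is nonzero. Let $K$ be the complement of
the largest open subset on which $\nu$ vanishes, and let $x$ be a generic
point of $K$. Replacing $X$ by a neighbourhood of $x$, we may assume that
$K=\overline{\{x\}}$ and that there is an \'etale map
$X\to\A^l\times\A^m$. We choose $l$ and the order of the coordinates so that
the first $l$ of them give a transcendence basis of $\kappa(x)/k$.

Let $L$ be the separable closure of $k(\A^l)$ in $\kappa(x)$. It is the
function field of an irreducible scheme $S$ \'etale over $\A^l$. The scheme
$X_L=X\times_{\A^l}\operatorname{Spec}L$ is \'etale over $\A^m_L$ and has a
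closed point $x'$ above $x$ with residue field $\kappa(x)$. Let
$z\in\A^m_L$ be its image. The extension $\kappa(x')/\kappa(z)$ is
separable. It is also purely inseparable, because $L\subset\kappa(z)$. So it
is trivial.

The preimages of $z$ and of $K$ in $X_L$ are finite sets of closed points.
Delete all these points except $x'$, and call the result $X'$. Then $X'$ and
$\A^m_L-z$ form an elementary distinguished square over $\A^m_L$, and $X'-x'$
maps into $X-K$. After shrinking $S$, these data extend over $S$. The
pullback of $\nu$ and the zero section then glue to an element of
$\mathcal N(\A^m_S)$, which vanishes after a further shrinking.

Thus $\nu$ vanishes on an \'etale $X$-scheme having a point above $x$ with
residue field $\kappa(x)$. This scheme has a section over a dense open
subset of $K$. Together with $X-K$ it therefore gives a Nisnevich covering
of an open neighbourhood of $x$. So $\nu$ vanishes near $x$, contrary to
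$x\in K$.
\end{proof}

\subsection{Monic squares}

\begin{definition}
Let $Y\in\Sm/k$ be affine. A \emph{monic square} over $Y$ consists of a
monic polynomial $f\in\cO(Y)[t]$, with zero scheme $Z\subset\A^1_Y$ and
complement $U=\A^1_Y-Z$, and an \'etale morphism $\pi\colon V\to\A^1_Y$ in
$\Sm/k$ which is an isomorphism over $Z$ and is finite over $U$.
\end{definition}

We identify $Z$ with $\pi^{-1}(Z)$, put $V^\circ=V-Z$, and write
$\iota\colon V^\circ\to V$ for the inclusion. The schemes $V^\circ$, $V$,
$U$ and $\A^1_Y$ form an elementary distinguished square.

\begin{lemma}\label{lem:refine}
Let $S\in\Sm/k$ be irreducible, let $m\geq1$, and let $W\to\A^m_S$ be a
Nisnevich covering in $\Sm/k$. After shrinking $S$, there is an
$S$-isomorphism $\A^m_S\cong\A^1_Y$, where $Y=\A^{m-1}_S$, with the following
property. Every point of $Y$ has an affine Nisnevich neighbourhood carrying a
monic square for which $U\to\A^1_Y$ and $V\to\A^1_Y$ factor through $W$.
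\end{lemma}

\begin{proof}
We may assume that $S$ is affine. The generic fibre of $W\to\A^m_S$ is finite
and has a rational point. Hence there is a nonzero
$f\in\cO(S)[t_1,\ldots,t_m]$ such that $W$ is finite and has a section over
$\{f\neq0\}$. Substitute $t_i+t_m^{d^i}$ for $t_i$, where $i<m$ and
$d>\deg f$. The leading coefficient of $f$ in $t=t_m$ becomes a nonzero
element of $\cO(S)$. After inverting it we may assume that $f$ is monic.

Now $Z=\{f=0\}$ is finite over $Y$. Its pullback to the henselization of $Y$
at a point is a finite disjoint union of henselian local schemes, and so
lifts to $W$. Hence, after base change to an affine Nisnevich neighbourhood
of that point, $W\times_{\A^1_Y}Z\to Z$ has a section. Its image is open and
closed. Let $V$ be obtained from $W$ by deleting the rest of
$W\times_{\A^1_Y}Z$.
\end{proof}

\subsection{Correspondences defined by one function}

The first lemma provides finite supports.

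\begin{lemma}\label{lem:finite}
Let $A$ be a ring, $B$ a finite $A[t]$-algebra, $g\in B$, and $q\in A[t]$ a
monic polynomial of positive degree. Then $B/(g+q^N)$ is finite over $A$ for
all large $N$.
\end{lemma}

\begin{proof}
Choose an equation $g^d+c_1g^{d-1}+\cdots+c_d=0$ with $c_i\in A[t]$, and let
$N>\max\deg c_i$. In the quotient $g=-q^N$, and the equation becomes, up to
sign, a monic equation for $t$ over $A$.
\end{proof}

Let $X\to\A^1_Y$ be an \'etale morphism in $\Sm/k$, and let
$j\colon X\to\A^r$ be such that $X\to\A^1_Y\times\A^r$ is an immersion. Let
$T\in\Sm/k$ be a $Y$-scheme. Suppose that $h$ is a function on an open subset
$\Omega\subset T\times_YX$ whose zero scheme is finite over $T$. Write $w$
for the projection to $X$ and $y=(y_1,\ldots,y_r)$ for the coordinates on
$\A^r$. We put
\[
 \langle h\rangle=\bigl(\Omega\times\A^r,\ (h,\,y-j(w)),\ w\bigr)
 \in\Fr_{r+1}(T,X),
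\]
where the \'etale map to $\A^{r+1}_T$ has coordinates $(t(w),y)$. The support
is a copy of the zero scheme of $h$. The construction commutes with base
change in $T$. When $T$ is itself a scheme over $\A^1_Y$, we write $s$ for the
coordinate coming from $T$, and $t$ for $t(w)$.

\begin{lemma}\label{lem:diag}
Let $\Omega\subset X\times_YX$ be an open neighbourhood of the diagonal
$\Delta$ in which $\Delta$ is the zero scheme of $t-s$. Let $u$ be a unit on
$\Omega$ with $u|_\Delta=1$. Then
$\langle u\cdot(t-s)\rangle\simeq\sigma_X^{r+1}$.
\end{lemma}

\begin{proof}
Consider
\[
 W=\{(v,w,\lambda,\xi,y)\in\Omega\times\A^2\times\A^r:\ t-s=\lambda\xi\}.
\]
Forgetting $w$ is \'etale, since $W$ is open in a base change of
$X\to\A^1_Y$. Hence the map
$(v,\lambda,\xi+\lambda s,y)\colon W\to X\times\A^1\times\A^{r+1}$ is \'etale
too. Give $W$ the framing $(u\xi,\,y-\lambda j(w))$ and the target map $w$.
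The support is defined by $\xi=0$, $w=v$, $y=\lambda j(v)$, so it is a section
over $X\times\A^1$. This homotopy equals $\langle u\cdot(t-s)\rangle$ at
$\lambda=1$. At $\lambda=0$ we have $w=v$ and $u=1$, and it equals
$\sigma_X^{r+1}$.
\end{proof}

\subsection{Excision for monic squares}

\begin{proposition}\label{prop:exc}
For every monic square there are $r\geq0$ and correspondences
$a\in\Fr_{r+1}(\A^1_Y,V)$ and $b\in\Fr_{r+1}(V,V^\circ)$ such that $a$
restricts to a correspondence $a^\circ\in\Fr_{r+1}(U,V^\circ)$ and
\begin{equation}\label{eq:exc}
 a\circ\pi\simeq\sigma_V^{r+1}+\iota\circ b,\qquad
 a^\circ\circ\pi|_{V^\circ}\simeq\sigma_{V^\circ}^{r+1}+b\circ\iota .
\end{equation}
Consequently, $\mathcal G(U)\oplus\mathcal G(V)\to\mathcal G(V^\circ)$ is
surjective for every admissible presheaf $\mathcal G$.
\end{proposition}

\begin{proof}
By Zariski's main theorem, $V$ is a dense open subscheme of a scheme $C$
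finite over $\A^1_Y$. Since $V^\circ$ is finite over $U$, it is closed and
dense in $C\times_{\A^1_Y}U$, hence equal to it. Since $Z$ is finite over
$\A^1_Y$, it is closed in $C$. So the zero scheme of $f$ on $C$ is
$Z\sqcup D$, and $V=C-D$. The inclusion $V\to C$ is an isomorphism over $C-D$
and is given by $f\neq0$ over $C-Z$. It is thus an affine morphism, and $V$ is
affine. Choose $j\colon C\to\A^r$ such that $C\to\A^1_Y\times\A^r$ is a closed
immersion.

The diagonal $\Delta$ of $V$ is closed in $V\times_YC$. By the Chinese
remainder theorem there are $e\in\cO(C)$ and $\varepsilon\in\cO(V\times_YC)$
with
\[
 e|_Z=0,\quad e|_D=1,\qquad
 \varepsilon|_{\Delta\cup(V\times_YZ)}=0,\quad\varepsilon|_{V\times_YD}=1 .
\]
Regard $e$ as a function on the factor $C$. On
$(V\times\A^1_\lambda)\times_YC$ put
$e_\lambda=(1-\lambda)e+\lambda\varepsilon^2$ and
\[
 h_\lambda=(1-e_\lambda)(t-s)+e_\lambda+\bigl((t-s)f(t)\bigr)^N .
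\]
The formula for $h_0$ makes sense on $\A^1_Y\times_YC$. By
Lemma~\ref{lem:finite} we can choose $N\geq2$ so that the zero scheme of
$h_\lambda$ is finite over $V\times\A^1$ and that of $h_0$ is finite over
$\A^1_Y$. Observe that
\[
 h_\lambda=1\ \text{ where }w\in D,\qquad
 h_\lambda=t-s\ \text{ where }w\in Z,
\]
and likewise for $h_0$. By the first equality the zero schemes avoid $D$. So we
have correspondences
\[
 a=\langle h_0\rangle\in\Fr_{r+1}(\A^1_Y,V),\qquad
 H=\langle h_\lambda\rangle\in\Fr_{r+1}(V\times\A^1,V),
\]
and $H$ equals $a\circ\pi$ at $\lambda=0$. By the second equality, a zero with
$w\in Z$ satisfies $f(s)=f(t)=0$. Hence $a$ and $H$ restrict to
correspondences $a^\circ$ from $U$ to $V^\circ$ and $H^\circ$ from
$V^\circ\times\A^1$ to $V^\circ$.

Now let $\lambda=1$. The function $h_1$ is congruent to $t-s$ modulo the square
of the ideal of $\Delta$. As $\pi$ is \'etale, $t-s$ generates this ideal near
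$\Delta$. So near $\Delta$ we have $h_1=u\cdot(t-s)$ for a unit $u$ with
$u|_\Delta=1$, and the zero scheme of $h_1$ has the form $\Delta\sqcup\Gamma$.
A zero with $w\in Z$ lies in $V\times_{\A^1_Y}Z$, which is contained in
$\Delta$ because $\pi$ is an isomorphism over $Z$. Therefore
$\Gamma\subset V\times_YV^\circ$, and the part of $\langle h_1\rangle$
supported on $\Gamma$ defines $b\in\Fr_{r+1}(V,V^\circ)$. Apply
Lemma~\ref{lem:diag}, for $X=V$ and for $X=V^\circ$, to the part supported on
$\Delta$. Then $H$ and $H^\circ$ give \eqref{eq:exc}.

For $\beta\in\mathcal G(V^\circ)$, the second relation in \eqref{eq:exc} reads
\[
 (\sigma^*)^{r+1}\beta=\pi^*(a^\circ)^*\beta-\iota^*b^*\beta .
\]
The right hand side comes from $\mathcal G(U)\oplus\mathcal G(V)$, and
$\sigma^*$ is bijective. This proves the last assertion.
\end{proof}

\subsection{Completion of the proof}

\begin{theorem}\label{thm:sheaf}
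Every admissible Nisnevich sheaf $\mathcal A$ is strictly $\A^1$-invariant.
\end{theorem}

\begin{proof}
Write $H^i(X)=H^i(X,\mathcal A)$. Let $n\geq1$, and assume that $H^i$ is
$\A^1$-invariant for $i<n$. Then $H^{n-1}$ is admissible by (F1). The map
$H^n(X)\to H^n(\A^1_X)$ is split injective, so we must show that its cokernel
$\mathcal N(X)$ is zero.

Let $\rho\colon\A^1_X\to X$ be the projection. By assumption,
$\rho_*\mathcal A=\mathcal A$ and $R^i\rho_*\mathcal A=0$ for $0<i<n$. The
Leray spectral sequence gives an exact sequence
\[
 H^n(X)\to H^n(\A^1_X)\to H^0(X,R^n\rho_*\mathcal A)
 \to H^{n+1}(X)\to H^{n+1}(\A^1_X).
\]
The last arrow is injective. Hence $\mathcal N(X)=H^0(X,R^n\rho_*\mathcal A)$,
and $\mathcal N$ is a Nisnevich sheaf.

Let $S\in\Sm/k$ be irreducible. We claim that every $\alpha\in H^n(\A^m_S)$ is
pulled back from $S$ after shrinking $S$. This is trivial for $m=0$. For
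$m\geq1$, choose a Nisnevich covering on which $\alpha$ vanishes, and write
$\A^m_S\cong\A^1_Y$ as in Lemma~\ref{lem:refine}. Each point of $Y$ has a
Nisnevich neighbourhood $Y'$ carrying a monic square with $\alpha|_U=0$ and
$\alpha|_V=0$. In the Mayer--Vietoris sequence
\[
 H^{n-1}(U)\oplus H^{n-1}(V)\to H^{n-1}(V^\circ)\to
 H^n(\A^1_{Y'})\to H^n(U)\oplus H^n(V)
\]
the first arrow is surjective by Proposition~\ref{prop:exc}. So the last arrow
is injective, and $\alpha$ vanishes on $\A^1_{Y'}$. Since $\mathcal N$ is a
sheaf, the image of $\alpha$ in $\mathcal N(Y)$ is zero. Thus $\alpha$ is
pulled back from $Y=\A^{m-1}_S$, and the claim follows by induction on $m$.

The claim for $m+1$ shows that every element of $\mathcal N(\A^m_S)$ vanishes
after shrinking $S$. By Lemma~\ref{lem:detect}, $\mathcal N=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The presheaf $\mathcal F\otimes\mathbb Z[1/p]$ is admissible, and it consists
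of $\mathbb Z[1/2]$-modules if $p=2$. By (F1) and (F2) its sheafification is
admissible. Apply Theorem~\ref{thm:sheaf}.
\end{proof}

\section{Degree zero and integral coefficients}\label{sec:B}

This section is not needed for Theorem~\ref{thm:main}. It replaces (F2) by a
direct argument, for which we compute the composite of $a$ and $\pi$ in the
other order.

\subsection{The other composite}

Keep the notation of the proof of Proposition~\ref{prop:exc}. By subtracting
elements of $\cO(Y)[t]$ from the components of $j$, we arrange that $j|_Z=0$.

\begin{lemma}\label{lem:inj}
There is $c\in\ZF_{r+1}(\A^1_Y,U)$ such that
$\pi\circ a^\circ\simeq\sigma_U^{r+1}+c|_U$ in $\ZF_{r+1}(U,U)$.
\end{lemma}

\begin{proof}
Let $T=\A^1_Y$ be the source of $a$, and let $P=\A^{r+1}_T$ be its ambient
space. Put $y_0=t-s$ and $\mathbf y=(y_0,\ldots,y_r)$. Let $\Sigma_0\subset P$
be the subscheme $\mathbf y=0$, and let $\Sigma_1\subset P$ be the support of
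$a$. Denote their ideals by $I_0$ and $I_1$.

On $V$ the functions $e$ and $j$ are divisible by $f$. So the framing of $a$
has the form $\mathbf y+f(t)\psi$, for a tuple $\psi$ of functions on
$T\times_YV\times\A^r$. This scheme is \'etale over $P$, so the first order
neighbourhood of $\Sigma_1$ is the same in both. Choose
$Q=(Q_0,\ldots,Q_r)\in\cO(P)^{r+1}$ agreeing with $\psi$ on that neighbourhood.
Since $\Sigma_0$ and $\Sigma_1$ are finite over $T$, there are monic
polynomials $q_i\in\cO(T)[y_i]$, $0\leq i\leq r$, lying in $I_0\cap I_1$. We
take $q_0$ divisible by $f(t)$. On $P\times\A^1_\lambda$ put
$E=\prod_{i=1}^r(1+q_i^M)$ and
\begin{align*}
 \Phi_0&=Ey_0+1-E+\lambda f(t)Q_0+q_0^{M'},\\
 \Phi_i&=(1+q_i^M)y_i+\lambda f(t)Q_i,\qquad1\leq i\leq r .
\end{align*}
Choose $M\geq2$ greater than the degrees of the $Q_i$. For $i\geq1$, the part
of $\Phi_i$ of highest degree in $y_1,\ldots,y_r$ is then a power of $y_i$.
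Hence $\cO(P)[\lambda]/(\Phi_1,\ldots,\Phi_r)$ is finite over
$\cO(T)[\lambda,y_0]$. By Lemma~\ref{lem:finite} we can choose $M'\geq2$ so
that the zero scheme of $\Phi$ is finite over $T\times\A^1$. We obtain a
homotopy
\[
 (P\times\A^1,\Phi,t)\in\Fr_{r+1}(T\times\A^1,\A^1_Y).
\]

Consider a zero of $\Phi$ at which $f(t)=0$. If $y_i\neq0$ for some $i\geq1$,
then $E=0$ and $\Phi_0=1$, which is impossible. So $y_1=\cdots=y_r=0$, whence
$E=1$ and $y_0=0$. Such a zero therefore satisfies $f(s)=0$, and the homotopy
restricts to a correspondence from $U\times\A^1$ to $U$. Such a zero also lies
on $\Sigma_0$ and on $\Sigma_1$. For the latter, lift $t$ to $Z\subset V$ and
note that $\mathbf y+f(t)\psi$ vanishes there.

We have $\Phi\equiv\mathbf y+\lambda f(t)Q$ modulo $I_0^2$ and modulo $I_1^2$.
For $\lambda\in\{0,1\}$, Nakayama's lemma shows that $\Phi$ generates
$I_\lambda$ near $\Sigma_\lambda$. So its zero scheme has the form
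$\Sigma_\lambda\sqcup\Gamma_\lambda$. By the preceding paragraph, $f(t)$ is
invertible on $\Gamma_\lambda$. The part supported on $\Gamma_\lambda$ thus
defines $c_\lambda\in\Fr_{r+1}(T,U)$.

Finally, suppose that two framings generate the same ideal $I$ and agree modulo
$I^2$. By Nakayama's lemma, their linear interpolation generates $I$ near the
support times $\A^1$, so it defines a homotopy with constant support. Hence,
over $U$, the part supported on $\Sigma_1$ is homotopic to $\pi\circ a^\circ$.
The part supported on $\Sigma_0$ is homotopic to $\langle t-s\rangle$, formed
with $X=U$ and $j=0$, and so to $\sigma_U^{r+1}$ by Lemma~\ref{lem:diag}. Take
$c=c_0-c_1$.
\end{proof}

\subsection{Homotopy invariance of the associated sheaf}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
Put $\mathcal A=\mathcal F_{\Nis}$. By (F1) and Theorem~\ref{thm:sheaf}, it
suffices to prove that $\mathcal A$ is $\A^1$-invariant. The image of
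$\mathcal F$ in $\mathcal A$ is admissible, so we may assume that
$\mathcal F\subset\mathcal A$. Write $\theta=(\sigma^*)^{r+1}$.

Consider a monic square over $Y$ and a section $\alpha\in\mathcal A(\A^1_Y)$
whose pullbacks $\alpha_U$ and $\alpha_V$ belong to $\mathcal F$. We show that
$\alpha$ is pulled back from $Y$. Lemma~\ref{lem:inj} gives
\[
 \theta\alpha_U=(a^*\alpha_V-c^*\alpha_U)|_U .
\]
After subtracting from $\alpha$ an element of
$\mathcal F(\A^1_Y)=\mathcal F(Y)$, we may therefore assume that $\alpha_U=0$.
Then $\iota^*\alpha_V=0$. So the element
$\gamma=a^*\alpha_V\in\mathcal F(\A^1_Y)$ vanishes on $U$, and the first
relation in \eqref{eq:exc} gives $\pi^*\gamma=\theta\alpha_V$. Since
$\mathcal A$ is a sheaf, $\gamma=\theta\alpha$. Hence
$\alpha\in\mathcal F(\A^1_Y)=\mathcal F(Y)$.

We conclude as in Theorem~\ref{thm:sheaf}. The presheaf
$\mathcal N(X)=\mathcal A(\A^1_X)/\mathcal A(X)$ is a direct summand of a
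sheaf, hence a sheaf. Given $\alpha\in\mathcal A(\A^m_S)$ with $m\geq1$, apply
Lemma~\ref{lem:refine} to a covering on which $\alpha$ belongs to $\mathcal F$.
By the preceding paragraph, the image of $\alpha$ in $\mathcal N(\A^{m-1}_S)$
is locally zero, hence zero. By induction on $m$, the section $\alpha$ is
pulled back from $S$ after shrinking $S$. Lemma~\ref{lem:detect} now gives
$\mathcal N=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} T. Bachmann, E. Elmanto, Notes on motivic infinite loop space
theory, in \emph{Motivic Geometry}, Open Book Series 6, MSP, 2025.

\bibitem{CTO} J.-L. Colliot-Th\'el\`ene, M. Ojanguren, Espaces principaux
homog\`enes localement triviaux, Publ. Math. IH\'ES 75 (1992), 97--122.

\bibitem{Dru} A. Druzhinin, Strict homotopy invariance via compactified
homotopies and correspondences, and fibres of essentially smooth schemes over
one-dimensional base schemes, arXiv:2108.01006.

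\bibitem{DP} A. Druzhinin, I. Panin, Surjectivity of the \'etale excision map
for homotopy invariant framed presheaves, Proc. Steklov Inst. Math. 320 (2023);
arXiv:1808.07765.

\bibitem{Gar} G. Garkusha, Frobenius and perfection in framed motives,
arXiv:2611.18212.

\bibitem{GP} G. Garkusha, I. Panin, Homotopy invariant presheaves with framed
transfers, Cambridge J. Math. 8 (2020), 1--94.

\bibitem{GPfm} G. Garkusha, I. Panin, Framed motives of algebraic varieties
(after V. Voevodsky), J. Amer. Math. Soc. 34 (2021), 261--313.

\bibitem{Lin} H. Lindel, On the Bass--Quillen conjecture concerning projective
modules over polynomial rings, Invent. Math. 65 (1981), 319--323.

\bibitem{Sus} A. Suslin, Motivic complexes over nonperfect fields,
Ann. K-Theory 2 (2017), 277--302.

\bibitem{Voe00} V. Voevodsky, Cohomological theory of presheaves with
transfers, in \emph{Cycles, Transfers, and Motivic Homology Theories},
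Ann. of Math. Stud. 143, Princeton University Press, 2000, 87--137.

\bibitem{Voe} V. Voevodsky, Notes on framed correspondences, unpublished, 2001.

\end{thebibliography}

\end{document}
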